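\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\tilde\tau}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ej}[teo]{Example}

\begin{document}

\title[A central limit theorem for free geometric means]{A central limit theorem for geometric means of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{T_k\}$ be $*$-free, possibly unbounded, operators such that the $|T_k|^2$ have a common non-Dirac distribution $\mu$, and let $B_n=|T_n\cdots T_1|^2$. Tucci and Haagerup--M\"oller showed that $B_n^{1/2n}$ converges in distribution. We determine the fluctuations. There are a limit operator $\Lambda$ and a uniformly distributed function $U$ of $\Lambda$ such that $\log B_n-2n\log\Lambda-\log\frac{U}{1-U}$ converges to the semicircle law of variance $\pi^2/3$, for every $\mu$. The moments converge at the optimal rate $1/n$, and there is a functional version whose limit is a free Ornstein--Uhlenbeck process. For factors with different distributions we give a necessary and sufficient condition for the semicircular limit.
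\end{abstract}

\maketitle

\section{Introduction}

If $X$ and $Y$ are free positive operators with distributions $\mu$ and $\nu$, the distribution of $X^{1/2}YX^{1/2}$ is the free multiplicative convolution $\mu\boxtimes\nu$. It is computed with the $S$-transform \cite{Vo,BV}. Let $\{T_k\}_{k\ge1}$ be $*$-free operators affiliated with a finite von Neumann algebra. Suppose that each $|T_k|^2$ has the same non-Dirac distribution $\mu$, and put $\beta=\mu(\{0\})$. Then
\[
B_n=T_1^*\cdots T_n^*T_n\cdots T_1
\]
has distribution $\mu^{\boxtimes n}$. For compactly supported $\mu$, Tucci \cite[Theorem 3.2]{Tu} proved that $B_n^{1/2n}$ converges in distribution to the measure $\nu$ given by
\begin{equation}\label{LLN}
\nu(\{0\})=\beta,\qquad \nu([0,F_\mu(t)])=t,\qquad F_\mu(t)=S_\mu(t-1)^{-1/2}\qquad(\beta<t<1).
\end{equation}
Haagerup and M\"oller \cite{HM} removed the assumption on the support. Their theorem is a law of large numbers, and here we prove the central limit theorem that accompanies it.

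The operators $B_n$ have a common support. On it we construct an operator $U$, uniformly distributed on $(\beta,1)$, such that $B_n^{1/2n}\to\Lambda=F_\mu(U)$ in measure. Our main result (Theorem \ref{main}) is that
\begin{equation}\label{CLT}
W_n=\log B_n-2n\log\Lambda-\log\frac{U}{1-U}\ \longrightarrow\ \text{the semicircle law of variance }\frac{\pi^2}{3}.
\end{equation}
No moment of $\mu$ is assumed finite, not even a logarithmic one, and the limit does not depend on $\mu$. Asymptotically $W_n$ commutes with $U$ and is classically independent of it. The process $(W_{\lceil Nr\rceil})_{r>0}$ converges to the semicircular process with covariance $\frac{\pi^2}{3}\min(r,r')/\max(r,r')$, which is a stationary free Ornstein--Uhlenbeck process in the time $\log r$. Every moment in \eqref{CLT} converges at the rate $O(1/n)$, and for every compactly supported $\mu$ the fourth moment converges no faster (Theorem \ref{rate}). We do not obtain a rate in the Kolmogorov distance.

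The factors may also have different distributions $\mu_k$. The centering is then $y_n(U)$, where
\[
y_n(t)=\log\frac t{1-t}-\sum_{k\le n}\log S_{\mu_k}(t-1).
\]
Assume that the kernel of $B_n$ does not grow and that $y_n'\to\infty$; the latter replaces the divergence of the sum of the variances. We show in Theorem \ref{general} that the limit is semicircular if and only if the total variation of $1/y_n'$ tends to zero. As in \cite{KNPS}, this is equivalent to the convergence of the fourth moment. It holds whenever each factor makes a negligible contribution to $y_n'$.

Limit operators such as $\Lambda$ were constructed by Haagerup and Schultz \cite{HS2} for powers of a bounded operator, and by Bowen, Hayes and Lin \cite{BHL} for cocycles. Our contribution concerns the fluctuations around $\Lambda$. The results usually called free multiplicative central limit theorems, such as \cite{BW,BGT}, treat factors that tend to the identity. Sakuma and Yoshida \cite{SY} obtain a different limit from $\mu^{\boxtimes n}$ by taking additive convolution powers of it.

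The commutative case is quite different. For independent positive random variables the logarithm of the product fluctuates on the scale $\sqrt n$, provided that the logarithms of the factors have finite variance, and this variance appears in the limit. In \eqref{CLT} the scale is $1$ and the variance is universal. When $\beta=0$, the distribution of $\log\Lambda$ is that of Kargin's Lyapunov exponents \cite{K2,Tu}, so \eqref{CLT} describes the error in the finite-time Lyapunov operator. For the Gaussian fluctuations of Lyapunov exponents of large random matrices, see \cite{GS}.

Section 2 fixes the notation and states the known results that we use. Section 3 contains the proofs: we show that the limit does not depend on the factors, and then identify it in one convenient model. Section 4 gives examples, and Section 5 treats Lyapunov exponents.

\section{Preliminaries and Notation}

Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Sums and products are taken in the $*$-algebra of affiliated operators. Such operators are $*$-free if the von Neumann algebras generated by their polar decompositions are free. We often use that a sequence which is bounded in every $L^p$, $p<\infty$, and tends to $0$ in one of them, tends to $0$ in all of them.

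Put $\sigma(x)=(1+e^{-x})^{-1}$, and let $\ell(t)=\log\frac t{1-t}$ be its inverse. A classical random variable $\xi$ with distribution function $\sigma$ is called logistic. It satisfies
\[
\chi(\theta):=\E e^{i\theta\xi}=\frac{\pi\theta}{\sinh\pi\theta},\qquad \gamma:=\E\xi^2=\frac{\pi^2}3,\qquad \E\xi^4=\frac{7\pi^4}{15}.
\]
We write $\mathrm{SC}$ for the centered semicircle law of variance $\gamma$. Let $\phi_y(x)=\sigma'(y-x)^{1/2}\le e^{-|x-y|/2}$ and $h_{y,y'}=e^{-|y-y'|/2}\phi_y\phi_{y'}$. For $y<y'$,
\begin{equation}\label{h}
h_{y,y'}(x)=\sigma(y-x)\,\sigma(x-y')=\frac{\sigma(y'-x)-\sigma(y-x)}{e^{y'-y}-1}.
\end{equation}

Fix $\beta\in[0,1)$, and let $B\geq0$ have distribution $\mu$ with $\mu(\{0\})\le\beta$. For $t\in(\beta,1)$ there is a unique real number $y_B(t)$ such that
\[
P_B(t)=(1+e^{-y_B(t)}B)^{-1}
\]
has trace $t$. This parametrization is the starting point of \cite{HM}. The definition of the $S$-transform amounts to
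\[
y_B=\ell+\lambda_\mu,\qquad \lambda_\mu(t)=-\log S_\mu(t-1)=2\log F_\mu(t).
\]
Differentiation gives $w_B:=1/y_B'=\tau(P_B(1-P_B))$, and $|w_B'|\le1$ because $|\sigma''|\le\sigma'$. With $D(t)=\|P_B(t)-t\|_2^2=t(1-t)-w_B(t)$ we have $\lambda_\mu'=\ell'D/w_B$. Thus $\lambda_\mu'>0$, unless $\mu$ is a Dirac measure, in which case $\lambda_\mu$ is constant.

\begin{lem}\label{BVlem}
If $\mu$ is not a Dirac measure and $\lambda=\lambda_\mu$, then $1/\lambda'$ is bounded and of bounded variation on $(\beta,1)$, and $|\lambda''|\le3\lambda'^2+2\ell'\lambda'$.
\end{lem}

\begin{proof}
For $P=(1+e^{-y}B)^{-1}$ we have $dP/dy=P(1-P)$. By Cauchy--Schwarz,
\[
\frac d{dy}\log\frac{\tau(P^2)}{\tau(P)^2}=2\Big(\frac{\tau(P^2)}{\tau(P)}-\frac{\tau(P^3)}{\tau(P^2)}\Big)\le0 .
\]
Hence $t^2/D$ is nondecreasing. The same computation for $1-P$ shows that $(1-t)^2/D$ is nonincreasing. Near either endpoint, $f=t^2(1-t)^2/D$ is therefore a product of bounded monotone functions. Also $|f'|\le2\ell'f$. The claims follow from $1/\lambda'=f-t(1-t)$.
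\end{proof}

We use four known results. The first is due to Haagerup and Larsen \cite[Proposition 4.1]{HL}.

\begin{teo}\label{radius}
If $a,b\in\cM$ are $*$-free and have trace zero, then the spectral radius of $ab$ is $\|a\|_2\|b\|_2$.
\end{teo}

The second is the expansion of Lehner and Szpojankowski \cite{LS}, in which the forms $\Gamma$ are Boolean cumulants. It also follows from the formula \cite[Theorem 14.4]{NS} for $\tau(c_0b_1c_1\cdots b_l)$, by grouping the terms according to the block of the Kreweras complement that contains $c_0$.

\begin{teo}\label{boolean}
Let $\cN,\cC\subset\cM$ be free von Neumann subalgebras, and let $E$ be the conditional expectation onto $\cN$. There are scalar multilinear forms $\Gamma$ such that, for $b_j\in\cC$ and $c_j\in\cN$,
\[
E[b_1c_1\cdots c_{l-1}b_l]=\Gamma(b_1,c_1,\dots,b_l)+\sum_{j<l}\Gamma(b_1,c_1,\dots,b_j)\,c_j\,E[b_{j+1}c_{j+1}\cdots b_l].
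\]
\end{teo}

The third is the Wiener--Ditkin theorem \cite[\S7.2]{Ru}, and the fourth is due to Kargin \cite[Theorem 1]{K1}.

\begin{teo}\label{ditkin}
If a closed ideal of $L^1(\R)$ contains a function whose Fourier transform vanishes only at $0$, then it contains every integrable function with integral zero.
\end{teo}

\begin{teo}\label{kargin}
If $\mu$ is compactly supported in $[0,\infty)$ and has mean $1$, then there is $K$ such that $\mu^{\boxtimes n}$ is supported in $[0,Kn]$ for all $n$.
\end{teo}

\section{Main Results}

In this section $\{T_k\}$ is a $*$-free sequence, $\mu_k$ is the distribution of $|T_k|^2$, and
\[
\lambda_k=\lambda_{\mu_k},\qquad y_n=\ell+\lambda_1+\dots+\lambda_n,\qquad w_n=1/y_n'.
\]
We assume throughout that
\begin{equation}\label{H}
\mu_k(\{0\})\le\mu_1(\{0\})=\beta<1\ \text{ for all }k,\qquad w_n(t)\to0\ \text{ for all }t\in(\beta,1).
\end{equation}
This holds whenever the $\mu_k$ are equal and not Dirac. Let $E_n$ be the conditional expectation onto $\cN_n=W^*(T_1,\dots,T_n)$.

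The first lemma is an explicit form of Biane's subordination \cite{Bi}. Expanding a resolvent in centered alternating words is an idea of Haagerup \cite{Ha}.

\begin{lem}\label{step}
Let $B,C\ge0$ be affiliated with free subalgebras $\cN,\cC$ and have kernels of trace at most $\beta$. Then the kernel of $B'=B^{1/2}CB^{1/2}$ has trace at most $\beta$, and $y_{B'}=y_B+y_C-\ell$. With $P=P_B(t)$ and $H=P_C(t)$, we have $P_{B'}(t)=P+\phi Z\phi$, where
\begin{equation}\label{Z}
\phi=(P(1-P))^{1/2},\qquad Z=b(1+ab)^{-1},\qquad a=P-t,\qquad b=\frac{H-t}{t(1-t)}.
\end{equation}
The conditional expectation of $Z$ onto $\cN$ is zero.
\end{lem}

\begin{proof}
Since $\|a\|_2^2<t(1-t)$ and $\|b\|_2^2\le1/(t(1-t))$, Theorem \ref{radius} shows that $R=\sum_{j\geq0}(-ab)^j$ converges in norm. By freeness, every term of $Z=bR$ has conditional expectation zero.

Put $x=(e^{-y_B}B)^{1/2}$ and $c=e^{\ell-y_C}C$. Then $\phi=xP$, $x\phi=1-P$ and $c(1+(1-t)b)=1-tb$. From $aZ=1-R$ we get
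\[
PZ=1-(1-tb)R,\qquad 1+(1-P)Z=(1+(1-t)b)R .
\]
Therefore
\[
(1+xcx)(P+\phi Z\phi)=P+x\big[PZ+c(1+(1-P)Z)\big]\phi=P+x\phi=1 .
\]
So the inverse of $1+e^{\ell-y_B-y_C}B'$ is $P+\phi Z\phi$, and it has trace $t$. As $t>\beta$ is arbitrary, all the claims follow.
\end{proof}

\begin{lem}\label{flag}
The $B_n$ have a common support projection $\Pi$, and $y_{B_n}=y_n$. For each $t$, the sequence $P_n(t)=P_{B_n}(t)$ is a martingale. It converges in $L^2$ to a projection $P_\infty(t)\ge1-\Pi$ of trace $t$, which increases with $t$. For $m\le n\le\infty$ with $m$ finite,
\[
P_n(t)=P_m(t)+\phi Z\phi
\]
as in \eqref{Z}. Here $P=P_m(t)$, $0\le H\le1$, $\tau(H)=t$, and $H$ lies in an algebra that is free from $\cN_m$ and does not depend on $t$.
\end{lem}

\begin{proof}
Write $T_m\cdots T_1=vB_m^{1/2}$ with a unitary $v\in\cN_m$. Then $B_n=B_m^{1/2}CB_m^{1/2}$, where $C=v^*|T_n\cdots T_{m+1}|^2v$. This operator is affiliated with $v^*W^*(T_k:k>m)v$, which is free from $v^*\cN_mv=\cN_m$. By Lemma \ref{step} and induction, every product of consecutive factors has a kernel of trace at most $\beta$, and $y_{B_n}=y_n$. Since $\ker B_1\subset\ker B_n$, these kernels coincide.

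Lemma \ref{step} now gives the formula for finite $n$, and hence the martingale property. The limit is a projection because $\tau(P_n(1-P_n))=w_n\to0$. Its other properties are inherited from $P_n(t)$.

The martingale property for $\{T_k\}_{k>m}$ shows that $H=P_C(t)$ converges in $L^2$ as $n\to\infty$. So does each term $b(ab)^j$, and $\|b(ab)^j\|_2=\|a\|_2^j\|b\|_2^{j+1}$ is dominated by a fixed summable sequence. This proves the formula for $n=\infty$.
\end{proof}

Let $\tr$ be the normalized trace of $\Pi\cM\Pi$. Define $U\in\Pi\cM\Pi$ by $\mathbf 1_{(\beta,t]}(U)=\Pi P_\infty(t)$. It is uniformly distributed on $(\beta,1)$. In this corner put
\[
X_n=\log B_n,\qquad Y_n=y_n(U),\qquad W_n=X_n-Y_n .
\]
Distributions and norms in the corner refer to $\tr$. The martingale property reads
\[
E_n\mathbf 1_{(-\infty,y]}(Y_n)=\sigma(y-X_n).
\]
So if $\rho_n$ is the distribution of $X_n$, then $Y_n$ has density $q_n=\rho_n*\sigma'$. Also $w_n=(1-\beta)\,q_n\circ y_n$, and hence $\int|w_n'|=(1-\beta)\|q_n'\|_1$.

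The next lemma, a matrix version of subordination, computes mixed moments.

\begin{lem}\label{rec}
Let $Z_1,\dots,Z_k$ be as in \eqref{Z}, built from $t_j$, $P_j\in\cN$ and $H_j\in\cC$. Let $G_j\in\cN$, let $E$ be the conditional expectation onto $\cN$, and put $A_{jl}=E[Z_jG_jZ_{j+1}\cdots G_{l-1}Z_l]$. Then $A_{jj}=0$, and for $j<l$
\begin{equation}\label{receq}
A_{jl}=\omega_{jl}+\sum_{j<m<l}\omega_{jm}\,(G_mA_{m+1,l}-P_mA_{ml}),
\end{equation}
where $\omega_{jl}$ is a scalar that depends only on the data of the word $Z_jG_j\cdots Z_l$.
\end{lem}

\begin{proof}
Let $\mathbf a,\mathbf b,\mathbf t,\mathbf Z$ be the diagonal matrices with entries $a_j,b_j,t_j,Z_j$. Let $\mathbf G$ have the $G_j$ on its superdiagonal, and put $\mathbf c=\mathbf G-\mathbf a$. By Theorem \ref{radius}, the function
\[
\mathbf A(z)=E[z\mathbf b(1-z\mathbf c\mathbf b)^{-1}]
\]
is analytic near $|z|\le1$, and it is strictly upper triangular. Since $\mathbf b(1-\mathbf{cb})^{-1}=\mathbf Z(1-\mathbf{GZ})^{-1}$, the matrix $\mathbf A=\mathbf A(1)$ has entries $A_{jl}$.

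Theorem \ref{boolean} gives $\mathbf A(z)=\Omega_0(z)(1+\mathbf c\mathbf A(z))$ for a formal power series $\Omega_0$ whose coefficients are scalar matrices. As $\mathbf c\mathbf A(z)$ is nilpotent, $\Omega_0(z)=\mathbf A(z)(1+\mathbf c\mathbf A(z))^{-1}$ is analytic near $|z|\le 1$. Hence
\[
\Omega=\mathbf A\,(1+(\mathbf c-\mathbf t)\mathbf A)^{-1}=\Omega_0(1)\,(1-\mathbf t\,\Omega_0(1))^{-1}
\]
is a strictly upper triangular scalar matrix. The identity $\mathbf A=\Omega+\Omega(\mathbf c-\mathbf t)\mathbf A$ is \eqref{receq}, and it determines $\omega_{jl}$ from the indicated word.
\end{proof}

In the next two lemmas we omit the index $n$ when it is fixed. Put
\[
K_y=\mathbf 1_{(-\infty,y]}(Y)-\sigma(y-X),\qquad V=e^{i\theta X}e^{-i\theta Y},\qquad W^\theta=\frac{V-1}{i\theta}\qquad(0<\theta\le1).
\]
By Lemma \ref{flag}, $K_y$ has the form $\phi_y(X)Z\phi_y(X)$.

\begin{lem}\label{apriori}
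Let $p\geq2$ be an integer and $I_k=\mathbf 1_{[k,k+1)}(X)$ for $k\in\mathbb Z$. With positive constants $c,C$ depending only on $p$,
\begin{gather}
E[K_y\,g\,K_{y'}]=h_{y,y'}(X)\,\frac{\tau(g\,h_{y,y'}(X))}{\tau(h_{y,y'}(X))}\qquad(g\in\cN_n),\label{two}\\
\|I_kK_{y_1}\cdots K_{y_p}\|_1\le Ce^{-c\max_i|y_i-k|}\sum_{l\in\mathbb Z}q(l)e^{-c|l-k|},\label{decay}\\
W=\int_\R K_y\,dy,\qquad V=\chi(\theta)+i\theta\int_\R e^{i\theta(X-y)}K_y\,dy .\label{int}
\end{gather}
The improper integrals converge in $L^p$. Moreover $EW=0$, $EW^2=\gamma$, $\|W\|_p+\|W^\theta\|_p\le C$ and $\|W^\theta-W\|_2\le C\theta$.
\end{lem}

\begin{proof}
By Lemma \ref{rec}, $E[Z_1GZ_2]$ and $E[Z_2Z_1]$ are scalars, so the former equals $\tau(G)\tau(Z_2Z_1)$. Thus the left side of \eqref{two} is $h_{y,y'}(X)\tau(gh_{y,y'}(X))$ times a scalar independent of $g$. For $g=1$, direct expansion and \eqref{h} give $E[K_yK_{y'}]=h_{y,y'}(X)$. This proves \eqref{two}.

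Since $\tr(I_k)\le Cq(k)$, we get $\|I_kK_y\|_2^2\le Cq(k)e^{-|y-k|}$. As $\|K_y\|\le1$,
\[
\|I_kK_yI_l\|_p^p\le C\max(q(k),q(l))\,e^{-(|y-k|+|y-l|)/2}.
\]
H\"older's inequality bounds $\|I_{k_0}K_{y_1}I_{k_1}\cdots K_{y_p}I_{k_p}\|_1$ by $C\max_iq(k_i)e^{-d/2p}$, where $d$ is the length of the path $k_0,y_1,k_1,\dots,y_p,k_p$. We have
\[
(p+1)d\ge\max_i|y_i-k_0|+\sum_i|k_i-k_0|,
\]
and summation over $k_1,\dots,k_p$ gives \eqref{decay}. Since $\sum_lq(l)\le C$, it follows that
\[
\int_{\R^p}\|K_{y_1}\cdots K_{y_p}\|_1\,dy\le C.
\]
Taking $p$ even, we see that for bounded $f$ the integral $\int f(y)K_y\,dy$ converges in $L^p$, with norm at most $C\|f\|_\infty$.

If $f$ is Lipschitz and constant near $\pm\infty$, then $Ef(Y)-f(Y)=\int f'(y)K_y\,dy$, and $Ef(Y)$ is the function $x\mapsto\E f(x+\xi)$ of $X$. Apply this to $y$ and to $e^{-i\theta y}$, extended by constants outside $[-R,R]$. As $R\to\infty$ the left sides converge in measure, and we obtain \eqref{int}. The $L^p$ bounds and $EW=0$ follow.

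Finally, $\iint h_{y,y'}(x)\,dy\,dy'=2\int_0^\infty u(e^u-1)^{-1}du=\gamma$, so $EW^2=\gamma$. The squared $L^2$ norm of $\int(e^{i\theta(X-y)}-1)K_y\,dy$ is at most $\theta^2\iint|yy'|h_{y,y'}(0)\,dy\,dy'$, which gives the last bound.
\end{proof}

It is convenient to express \eqref{two} with classical random variables. Let $(x,y,y')$ have the law $\gamma^{-1}h_{y,y'}(x)\,d\rho(x)\,dy\,dy'$, and put
\[
u=|y-y'|,\qquad \eta=x-\tfrac12(y+y'),\qquad \bar\eta=\E[\eta\mid y,y'].
\]
By \eqref{h}, the pair $(u,\eta)$ is independent of $x$, and $u$ has density $2u/(\gamma(e^u-1))$. Given $u$, the variable $\eta$ is distributed as $\xi$ plus an independent uniform variable on $[-u/2,u/2]$.

Let $Q$ be the spectral projection of $Y$ for the interval between $y$ and $y'$, and put $\langle a\rangle=\tau(aQ)/\tau(Q)$. The pair $(y,y')$ has density $\tr(Q)/(\gamma(e^u-1))$. Fubini's theorem and Cauchy--Schwarz therefore give
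\begin{equation}\label{avg}
\E\langle a\rangle=\tr(a),\qquad \E|\langle a\rangle|^2\le\|a\|_2^2\qquad(a\in L^2(\Pi\cM\Pi)).
\end{equation}
Since $EQ=(e^u-1)h_{y,y'}(X)$, integration of \eqref{two} and continuity yield
\begin{equation}\label{aWbW}
\tr(aWbW)=\gamma\,\E[\langle a\rangle\langle b\rangle]\qquad(a,b\in L^4(\Pi\cN_n\Pi)).
\end{equation}

\begin{lem}\label{fourth}
We have
\[
\tr(W^4)=2\gamma^2+2\gamma\,\E\bar\eta^2,\qquad \|EW^3\|_2^2\le\gamma^2\,\E\bar\eta^2 .
\]
As $n\to\infty$, $\E\bar\eta^2\to0$ if and only if $\int_\beta^1|w_n'|\to0$.
\end{lem}

\begin{proof}
Let $\eta'$ be a conditionally independent copy of $\eta$ given $(y,y')$. By \eqref{two} and \eqref{int},
\[
EV=\chi(\theta),\qquad EV^2=\chi(\theta)^2-\gamma\theta^2\,\E[e^{i\theta(\eta+\eta')}\mid x=X].
\]
Apply $E$ to the identities
\[
(V-1)^2(1-V^*)=V^2-3V+3-V^*,\qquad |V-1|^4=6-4(V+V^*)+V^2+V^{*2}.
\]
Divide by $(i\theta)^3$ and $\theta^4$, and let $\theta\to0$. Since $W^\theta\to W$ in every $L^p$, we obtain
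\[
EW^3=\gamma\,\E[\eta+\eta'\mid x=X]=\gamma\,\E[\bar\eta\mid x=X],\qquad
\tr(W^4)=\frac{\gamma^2}2-\frac{\E\xi^4}6+\gamma\,\E(\eta+\eta')^2 .
\]
The first two claims follow from $\E\eta\eta'=\E\bar\eta^2$ and
\[
\gamma\,\E\eta^2=\gamma^2+\frac16\int_0^\infty\frac{u^3\,du}{e^u-1}=\gamma^2+\frac{\pi^4}{90}.
\]

The set $\mathcal I=\{f\in L^1(\R):\|\rho_n*f\|_1\to0\}$ is a closed ideal, and $\int|w_n'|\to0$ means that $\sigma''\in\mathcal I$. Let $f_u(s)$ be $s$ times the conditional density of $\eta$ given $u$, and put $f=\E f_u$. These functions are odd, and
\[
\E|\bar\eta|=\E\|\rho_n*f_u\|_1\ge\|\rho_n*f\|_1 .
\]
The Fourier transform of $\sigma''$ vanishes only at $0$. So does that of $f$, which is a multiple of the derivative of
\[
\E e^{i\theta\eta}=\frac{2\chi(\theta)}\gamma\sum_{j\ge1}\frac1{j^2+\theta^2/4}.
\]
If $\E\bar\eta^2\to0$, then $f\in\mathcal I$, and $\sigma''\in\mathcal I$ by Theorem \ref{ditkin}. Conversely, if $\sigma''\in\mathcal I$, then every $f_u$ lies in $\mathcal I$, and $\E|\bar\eta|\to0$ by dominated convergence. Since $\E\bar\eta^4\le\E\eta^4$, which does not depend on $n$, also $\E\bar\eta^2\to0$.
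\end{proof}

We now show that the local behavior of the operators $P_n(t)$ does not depend on the factors. Fix $r=(r_1,\dots,r_d)$ with $0<r_1\le\dots\le r_d$. A \emph{zoom} with slopes $r$ consists of a sequence $\{T_k\}$ satisfying \eqref{H}, together with indices $n_1\le\dots\le n_d$ and numbers $t_N$ and $\eps=\eps_N>0$, all depending on $N\to\infty$. We require that, for each $u\in\R$, the point $t_N+\eps u$ eventually lies in $(\beta,1)$ and
\[
y_{n_i}(t_N+\eps u)-y_{n_i}(t_N)\longrightarrow r_iu\qquad(1\le i\le d).
\]
By monotonicity the convergence is locally uniform. Put $n_{d+1}=\infty$, and call $P_i^u=P_{n_i}(t_N+\eps u)$ a letter of level $i$. A quantity is \emph{universal} if it converges to the same finite limit along all zooms with slopes $r$. In the next two lemmas norms refer to $\tau$.

\begin{lem}\label{local}
For every nonempty word $\mathbf p$ in the letters $P_i^u$, the quantity $\eps^{-1}(\tau(\mathbf p)-t_N)$ is universal.
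\end{lem}

\begin{proof}
Since $\|P_i^u-P_i^v\|_1=\eps|u-v|$, the quantity is $1$-Lipschitz in each superscript. At every stage it therefore suffices to treat words with distinct superscripts.

Let $u<v$. Then $P_{d+1}^uP_{d+1}^v=P_{d+1}^u$. For $i\le d$, formula \eqref{h} gives
\[
P_i^uP_i^v=P_i^u-\frac{P_i^v-P_i^u}{e^\delta-1},\qquad\text{where }\delta\to r_i(v-u).
\]
So a word with letters of one level is an affine combination of single letters with universal coefficients. The lemma holds for such words.

Assume the lemma for words of level at most $i$, where $i\le d$. Let $\mathcal R$ be the set of linear combinations of these words whose coefficients are universal and sum to zero. It is closed under products and under multiplication by words of level at most $i$, and $\eps^{-1}\tau$ is universal on it. For distinct $u_1,\dots,u_k$, Lemma \ref{flag} gives
\[
K_j:=P_{i+1}^{u_j}-P_i^{u_j}=\phi_jZ_j\phi_j .
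\]
For $j\ne l$, \eqref{h} shows that $\phi_j\phi_l\in\mathcal R$ and that $\eps^{-1}\tau(\phi_j\phi_l)$ has a positive limit. To pass to level $i+1$ it suffices to prove that
\[
m(g_0,\dots,g_{k-1})=\eps^{-1}\tau(g_0K_1g_1\cdots g_{k-1}K_k)
\]
is universal for all possibly empty words $g_j$ of level at most $i$. Apply Lemma \ref{rec} with $G_j=\phi_jg_j\phi_{j+1}$. We prove by induction on $k$ that $m$, and for $k\geq2$ also $\omega_{1k}$, are universal. For $k=1$ we have $m=0$.

Let $k\ge2$. All $\omega_{jl}$ other than $\omega_{1k}$ are universal by the induction hypothesis. Downward induction on $j$ in \eqref{receq} gives $\phi_lA_{jk}\phi_k\in\mathcal R$ whenever $j\ge2$ and $l\le j$. One more use of \eqref{receq} gives $\phi_1(A_{1k}-\omega_{1k})\phi_k\in\mathcal R$. Thus
\[
m(g_0,\dots,g_{k-1})=\omega_{1k}\,\eps^{-1}\tau(g_0\phi_1\phi_k)+\text{a universal quantity},
\]
and $\omega_{1k}$ does not depend on $g_0$. Consequently, if $m(1,g_1,\dots,g_{k-1})$ is universal, then so are $\omega_{1k}$ and $m(g_0,g_1,\dots,g_{k-1})$.

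By cyclicity of the trace we can insert the $g_j$ one at a time, so it remains to treat $m(1,\dots,1)$. The quantity
\[
\eps^{-1}\tau\Big(\prod_j(P_i^{u_j}+K_j)-\prod_jP_i^{u_j}\Big)
\]
is universal, because each product is a word of one level. It equals $m(1,\dots,1)$ plus terms containing between $1$ and $k-1$ of the $K_j$. This completes both inductions.
\end{proof}

\begin{lem}\label{localV}
Fix $\theta$, and let $\mathbf V$ be a word in the operators $e^{i\theta X_{n_j}}e^{-i\theta Y_{n_j}}$, $j\leq d$. There is a number $m_r(\mathbf V)$ such that, along every zoom with slopes $r$,
\[
\eps^{-1}\tau\big((P_{d+1}^v-P_{d+1}^u)\mathbf V\big)\longrightarrow(v-u)\,m_r(\mathbf V)\qquad(u<v).
\]
\end{lem}

\begin{proof}
Subtracting $y_{n_j}(t_N)$ from both $X_{n_j}$ and $Y_{n_j}$ does not change $\mathbf V$. Write $\mathbf V=f_1\cdots f_l$, where each $f_j$ is an exponential of one of these centered operators. Let $i_j$ be its level, which is $d+1$ for the operators $Y$.

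Put $J_i^R=P_i^R-P_i^{-R}$. For $R'>R$,
\[
\tau(J_i^R(1-J_j^{R'}))\le\tau(P_i^R(1-P_j^{R'}))+\tau((1-P_i^{-R})P_j^{-R'}).
\]
By the martingale property, both levels on the right may be replaced by $\min(i,j)$. Then \eqref{h} and Cauchy--Schwarz give
\[
\limsup_N\eps^{-1}\|J_i^R(1-J_j^{R'})\|_1\le\Big(\frac{4R(R'-R)}{e^{r_1(R'-R)}-1}\Big)^{1/2},
\]
which tends to $0$ as $R'\to\infty$.

The projection $Q=P_{d+1}^v-P_{d+1}^u$ satisfies $Q=QJ_{d+1}^{R_0}$ for some $R_0$, and $f_j$ commutes with $J_{i_j}^R$. Choose $R_1,R_2,\dots$ successively large. We can then replace each $f_j$ by $J_{i_j}^{R_j}f_j$, from left to right, with an arbitrarily small limiting error in $\eps^{-1}\tau(Q\mathbf V)$.

For large $N$, each $J_{i_j}^{R_j}f_j$ is arbitrarily close in operator norm to a fixed polynomial in the letters. For $i_j\le d$ this is the Weierstrass theorem applied to $P_{i_j}^0$. For $i_j=d+1$ it is approximation by step functions. As $\|Q\|_1=\eps(v-u)$, Lemma \ref{local} shows that $\eps^{-1}\tau(Q\mathbf V)$ has a universal limit $\vartheta(u,v)$.

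Replacing $t_N$ by $t_N+a\eps$ gives another zoom with the same slopes and the same $\mathbf V$. Hence $\vartheta(u+a,v+a)=\vartheta(u,v)$. Since $\vartheta$ is additive in the interval and $|\vartheta(u,v)|\le v-u$, it is proportional to $v-u$.
\end{proof}

We shall use one explicit model, in which every $\mu_k$ has density $1/(\pi\sqrt x(1+x))$. This is the law of the squared modulus of a quotient of two free circular elements \cite{HS1}. Here $\int(1+cx)^{-1}d\mu_k(x)=(1+\sqrt c)^{-1}$, so
\begin{equation}\label{model}
\beta=0,\qquad y_n=(n+1)\ell,\qquad w_n(t)=\frac{t(1-t)}{n+1}.
\end{equation}

In the next lemma $n_1\le\dots\le n_d$ tend to infinity with $N$, and there are positive functions $\eps_N$ such that
\begin{equation}\label{ratio}
\eps_N(t)/w_{n_i}(t)\longrightarrow r_i(t)\in(0,\infty)\quad\text{for almost every }t\qquad(1\le i\le d).
\end{equation}
The model \eqref{model} realizes every constant $r$, with $n_i+1=\lceil Nr_i\rceil$.

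\begin{lem}\label{global}
For each word $\mathbf W=W_{n_{i_1}}\cdots W_{n_{i_p}}$ there are numbers $m_r$, depending only on $r$ and $i_1,\dots,i_p$, with the following property. If $\int|w_n'|\to0$, \eqref{ratio} holds and $g\in C[\beta,1]$, then
\[
\E\big|\langle\mathbf Wg(U)\rangle-g(t)m_{r(t)}\big|^2\to0,\qquad
\tr(\mathbf Wg(U))\to\frac1{1-\beta}\int_\beta^1g(t)m_{r(t)}\,dt .
\]
In the first limit $\E$ and $\langle\cdot\rangle$ refer to any one of the indices $n=n_i$, and $t=y_n^{-1}(\min(y,y'))$.
\end{lem}

\begin{proof}
The substitution $y=y_n(t)$ gives
\[
\int_\beta^1\sup_{|v|\le R}\Big|\frac{q_n(y_n(t)+v)}{q_n(y_n(t))}-1\Big|\,dt\le2R\int_\beta^1|w_n'| .
\]
Every subsequence therefore has a further subsequence along which the integrand tends to $0$ for almost every $t$, for all $R$ and each $n=n_i$. It suffices to argue along it. For almost every $t$,
\[
\frac{y_n^{-1}(y_n(t)+v)-t}{w_n(t)}\longrightarrow v
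\]
locally uniformly in $v$. So $t_N=t$ and $\eps=\eps_N(t)$ define a zoom with slopes $r(t)$.

The density of the pair $(t,u)$ is
\[
\frac{2\,\tau(Q)}{\gamma(1-\beta)\,w_n(t)\,(e^u-1)}\longrightarrow\frac{2u}{\gamma(1-\beta)(e^u-1)},
\]
and by Scheff\'e's lemma the convergence holds in $L^1$. Lemma \ref{localV} remains valid for converging endpoints. Hence $\langle\mathbf Vg(U)\rangle\to g(t)m_{r(t)}(\mathbf V)$ boundedly, for almost every $(t,u)$. Together with \eqref{avg}, this proves both assertions for $\mathbf V$ in place of $\mathbf W$.

By linearity they hold for $\mathbf W^\theta=W^\theta_{n_{i_1}}\cdots W^\theta_{n_{i_p}}$. By Lemma \ref{apriori}, $\|\mathbf W^\theta-\mathbf W\|_2\to0$ as $\theta\to0$, uniformly in all the data. Applied to the model \eqref{model}, this shows that $m_r(\mathbf W^\theta)$ converges, uniformly in $r$, to a limit $m_r$. Now \eqref{avg} completes the proof.
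\end{proof}

It remains to identify $m_r$. The end of the next proof is the argument for the free L\'evy characterization of Biane, Capitaine and Guionnet \cite{BCG}.

\begin{lem}\label{ident}
The numbers $m_r$ are the mixed moments of a centered semicircular family with covariance $\gamma\min(r_i,r_j)/\max(r_i,r_j)$.
\end{lem}

\begin{proof}
We work in the model \eqref{model}, where $X_n=E_nY_n$. For $s>0$ let $n(s)+1=\lceil N/\sqrt s\rceil$, and put
\[
M_s=\frac{N}{n(s)+1}W_{n(s)}=N\big(E_{n(s)}\ell(U)-\ell(U)\big),\qquad M_0=0 .
\]
By Lemma \ref{global}, the trace of every polynomial in the $M_s$ converges as $N\to\infty$. Call the limit $\varphi$. We must show that under $\varphi$ the $M_s$ are semicircular with covariance $\gamma\min(s,s')$.

Let $a,b$ be polynomials in the differences $M_{s'}-M_{s''}$ with $s',s''\ge s$. They are affiliated with $\cN_{n(s)}$. Lemmas \ref{apriori}, \ref{fourth} and \ref{global}, together with \eqref{aWbW}, give
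\[
\varphi(aM_s)=\varphi(aM_s^3)=0,\qquad \varphi(aM_sbM_s)=\gamma s\,\varphi(a)\varphi(b),\qquad\varphi(M_s^4)=2\gamma^2s^2 .
\]
Let $0\le s'<s$, $\delta=s-s'$ and $\Delta=M_s-M_{s'}$. Substitute $M_s=\Delta+M_{s'}$ in these identities, and use them also at $s'$. The fourth moment gives $2\gamma^2s^2=\varphi(\Delta^4)+4\gamma^2\delta s'+2\gamma^2s'^2$. We find
\begin{equation}\label{levy}
\varphi(a\Delta)=0,\qquad\varphi(a\Delta b\Delta)=\gamma\delta\,\varphi(a)\varphi(b),\qquad\varphi(\Delta^4)=2\gamma^2\delta^2 .
\end{equation}

Fix $s_*>0$ and put $\mathsf S_u=M_{s_*}-M_{s_*-u}$ for $0\le u\le s_*$. Then \eqref{levy} holds for $\Delta=\mathsf S_{u+\delta}-\mathsf S_u$ and polynomials $a,b$ in $(\mathsf S_v)_{v\le u}$. Let
\[
\Phi(u)=\varphi(\mathsf S_{u_1\wedge u}\cdots\mathsf S_{u_p\wedge u}).
\]
If $(u,u+\delta)$ contains no $u_j$, expand $\Phi(u+\delta)-\Phi(u)$ in $\Delta$. Terms with one $\Delta$ vanish. Terms with two are $\gamma\delta$ times products of moments of order at most $p-2$. The remaining terms are $O(\delta^{3/2})$, by H\"older's inequality, the last identity in \eqref{levy}, and the uniform $L^p$ bounds.

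Summing over finer and finer partitions determines $\Phi(s_*)$ from the moments of lower order. Free Brownian motion of variance $\gamma u$ also satisfies \eqref{levy}, so by induction on $p$ it has the same moments as $\mathsf S$. Since $M_s=\mathsf S_{s_*}-\mathsf S_{s_*-s}$, the lemma follows.
\end{proof}

We can now prove the central limit theorem, first for general factors.

\begin{teo}\label{general}
Let $\{T_k\}$ be a $*$-free sequence satisfying \eqref{H}. The following are equivalent.
\begin{enumerate}
\item $W_n$ converges in distribution to $\mathrm{SC}$.
\item $\tr(W_n^4)\to2\pi^4/9$.
\item $\int_\beta^1|w_n'(t)|\,dt\to0$.
\end{enumerate}
They hold whenever $\max_{k\le n}\lambda_k'/y_n'\to0$ in Lebesgue measure. If they hold, and $n_1\le\dots\le n_d$ tend to infinity and satisfy \eqref{ratio}, then for $g\in C[\beta,1]$
\begin{equation}\label{wick}
\tr\big(W_{n_{i_1}}\cdots W_{n_{i_p}}g(U)\big)\to\int_\beta^1\sum_{\mathcal P\in NC_2(p)}\ \prod_{\{j,l\}\in\mathcal P}\frac{\pi^2}3\,\frac{\min(r_{i_j}(t),r_{i_l}(t))}{\max(r_{i_j}(t),r_{i_l}(t))}\ \frac{g(t)\,dt}{1-\beta},
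\end{equation}
where $NC_2(p)$ is the set of noncrossing pairings of $\{1,\dots,p\}$.
\end{teo}

\begin{proof}
The $L^p$ bounds of Lemma \ref{apriori} show that (1) implies (2). Lemma \ref{fourth} shows that (2) implies (3). By Lemmas \ref{global} and \ref{ident}, (3) implies \eqref{wick}. Taking $d=1$, $n_1=N$, $\eps_N=w_N$ and $g=1$ gives (1). Finally, Lemma \ref{BVlem} and $|\ell''|\le\ell'^2$ give
\[
|w_n'|=w_n^2|y_n''|\le w_n\big(3\max_{k\le n}\lambda_k'+2\ell'\big).
\]
Since $|w_n'|\le1$, the stated condition implies (3).
\end{proof}

\begin{teo}\label{main}
Let $\{T_k\}$ be $*$-free, and let every $|T_k|^2$ have the same non-Dirac distribution $\mu$ on $[0,\infty)$. Put $\Lambda=F_\mu(U)$ on $\Pi$ and $\Lambda=0$ on $1-\Pi$.
\begin{enumerate}
\item $B_n^{1/2n}\to\Lambda$ in measure, and $\Lambda$ has the distribution \eqref{LLN}.
\item $W_n=\log B_n-2n\log\Lambda-\ell(U)$ converges to $\mathrm{SC}$ in moments and in distribution. More generally, the mixed moments of $(W_{\lceil Nr\rceil})_{r>0}$ converge to those of the centered semicircular process with covariance $\frac{\pi^2}3\min(r,r')/\max(r,r')$.
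\item For every polynomial $f$ and every $g\in C[\beta,1]$,
\[
\tr\big(f(\log B_n-2n\log\Lambda)\,g(U)\big)\to\frac1{1-\beta}\int_\beta^1\!\int_\R f(\ell(t)+x)\,d\,\mathrm{SC}(x)\,g(t)\,dt .
\]
The same holds for bounded continuous $f$.
\end{enumerate}
\end{teo}

\begin{proof}
Here $\max_k\lambda_k'/y_n'\le1/n$, and \eqref{ratio} holds for $n_i=\lceil Nr_i\rceil$ with $\eps_N=1/(N\lambda_\mu')$. So (2) follows from Theorem \ref{general}. The operator
\[
X_n/2n-\log\Lambda=(W_n+\ell(U))/2n
\]
tends to $0$ in $L^2$. Continuous functional calculus preserves convergence in measure, and (1) follows.

For bounded $k$, the operator $E_nk(U)$ commutes with $X_n$ and tends to $k(U)$ in $L^2$. Hence $\|[W_n^\theta,k(U)]\|_2\to0$. Approximate $W_n$ by $W_n^\theta$ and $\ell$ by bounded functions. This gives $[W_n,\ell(U)]\to0$ in every $L^p$. We may therefore expand $(W_n+\ell(U))^p$ as if the summands commuted, and \eqref{wick} gives (3) for polynomials. For $g\ge0$ the limiting measure has exponential tails, so it is determined by its moments. This gives (3) for bounded continuous $f$.
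\end{proof}

The last theorem of this section gives the rate. The density $q_n$ is analytic in $|\operatorname{Im}z|<\pi$. Let $\Theta_n$ be the area integral of $|q_n'(z)|$ over the strip $|\operatorname{Im}z|<2$.

\begin{teo}\label{rate}
Under \eqref{H}, there are constants $C_p$ depending only on $p$ such that
\[
\Big\|E_nW_n^p-\int x^p\,d\,\mathrm{SC}(x)\Big\|_1\le C_p\Theta_n .
\]
In the setting of Theorem \ref{main} we have $\Theta_n=O(1/n)$, and hence
\[
\tr(W_n^p)=\int x^p\,d\,\mathrm{SC}(x)+O(1/n).
\]
If in addition $\mu$ has compact support, then $\tr(W_n^4)-2\pi^4/9\ge c/n$ for some $c>0$ and all large $n$.
\end{teo}

\begin{proof}
Let $p\ge2$. In Steps 1--3 we fix and omit $n$, the $y_j$ denote real variables, and constants depend only on $p$. The plan is to compare $\rho$ with Lebesgue measure.

\emph{Step 1: a recursion.} Apply Lemma \ref{rec} to $K_{y_1},\dots,K_{y_p}$, with $P_j=\sigma(y_j-x)$, $\phi_j=\phi_{y_j}$ and $G_j=\phi_j\phi_{j+1}$ viewed as functions of $x$. Then
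\[
EW^p=\int_{\R^p}\Psi(X;\mathbf y)\,d\mathbf y,\qquad\Psi=\phi_1A_{1p}\phi_p .
\]
By \eqref{two}, $\omega_{j,j+1}=e^{-|y_j-y_{j+1}|/2}$. Let $\av_{jl}$ denote the average against $\phi_j\phi_l\,d\rho$. If $l\ge j+2$ and $y_j\le y_l$, then
\[
\tr\big((P_j+K_{y_j})K_{y_{j+1}}\cdots K_{y_{l-1}}(1-P_l-K_{y_l})\big)=0,
\]
because the outer factors are orthogonal spectral projections of $Y$. Put
\[
\alpha=e^{(y_j-y_{j+1})/2}P_{j+1},\qquad \alpha'=e^{(y_{l-1}-y_l)/2}(1-P_{l-1}).
\]
Then $P_j\phi_{j+1}=\phi_j\alpha$ and $\phi_{l-1}(1-P_l)=\alpha'\phi_l$, and expansion gives
\begin{equation}\label{close}
\av_{jl}(A_{jl})=\av_{jl}\big(\alpha\alpha'A_{j+1,l-1}-\alpha A_{j+1,l}+\alpha'A_{j,l-1}\big).
\end{equation}
If $y_j>y_l$, use the complementary projections. Then \eqref{close} holds with
\[
\alpha=-e^{(y_{j+1}-y_j)/2}(1-P_{j+1}),\qquad \alpha'=-e^{(y_l-y_{l-1})/2}P_{l-1}.
\]

Equations \eqref{receq} and \eqref{close} determine $\omega_{jl}$ and $A_{jl}$ by induction on $l-j$. Call a product of functions $P_i$ and $1-P_i$ a monomial. Unfolding the induction writes $\omega_{jl}$, $A_{jl}$ and $\Psi$ as signed sums of positive terms. By \eqref{h}, each term is a product of exponentials in $\mathbf y$, a monomial, and averages of monomials. The numbers of terms and factors, and the degrees, are at most $C$. The list of terms does not depend on $\rho$.

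\emph{Step 2: Lebesgue measure.} Define $\Psi^\flat$ by the same formulas with $d\rho$ replaced by $dx$. Then $\av_{jl}$ is the law of $\xi$ plus an independent uniform variable between $y_j$ and $y_l$. A sum of two independent logistic variables exceeds $s\geq0$ with probability at most $C(1+s)e^{-s}$. So if all $y_i$ lie in an interval of length $2R$ with $R\geq1$, then
\[
\av_{jl}|\alpha|\le CRe^{-|y_j-y_{j+1}|/2},\qquad \av_{jl}|\alpha'|\le CRe^{-|y_{l-1}-y_l|/2}.
\]
Also $\av_{jl}|\alpha\alpha'|\le\av_{jl}|\alpha|\av_{jl}|\alpha'|$, since $|\alpha|$ and $|\alpha'|$ are monotone in opposite directions, and $G_m\le e^{-|y_m-y_{m+1}|/2}$. By induction, each term of $\omega_{jl}$ and of $A_{jl}$ is at most
\[
CR^C\exp\Big(-\frac12\sum_{j\le i<l}|y_i-y_{i+1}|\Big).
\]
From now on let $k$ and $R\ge1$ be integers, and suppose that
\begin{equation}\label{shell}
x\in[k,k+1),\qquad R-1\le\max_i|y_i-k|<R .
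\end{equation}
Each term of $\Psi^\flat(x;\mathbf y)$ is then at most $CR^Ce^{-R}$. By translation invariance, $m_p^\flat=\int\Psi^\flat(x;\mathbf y)\,d\mathbf y$ does not depend on $x$.

\emph{Step 3: comparison.} Let $\Theta_{k,R}$ be the integral of $|q'|$ over $|\operatorname{Re}z-k|<R+2$, $|\operatorname{Im}z|<2$. Let $\psi$ be a monomial of bounded degree with factors of both kinds. We claim that
\begin{equation}\label{contour}
\Big|\int\psi\,d\rho-q(k)\int\psi\,dx\Big|\le CR^2\Theta_{k,R}\int\psi\,dx .
\end{equation}
Let $\Sigma$ be the boundary of the rectangle $|\operatorname{Re}z-k|\le R+1$, $|\operatorname{Im}z|\le1$. For $s\in\R$, the function $\psi(z+i\pi)(\sigma(z-s)-\sigma(k-s))$ is $2\pi i$-periodic and vanishes as $\operatorname{Re}z\to\pm\infty$. So its residues in a period strip sum to zero. Its poles are at the $y_i$ and at $s-i\pi$, where the residue is $\psi(s)$. Thus
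\[
\psi(s)=-\frac1{2\pi i}\oint_\Sigma\psi(z+i\pi)\big(\sigma(z-s)-\sigma(k-s)\big)\,dz .
\]
After integration in $s$, the difference in \eqref{contour} becomes
\[
-\frac1{2\pi i}\oint_\Sigma\psi(z+i\pi)\int_k^z(q(z')-q(k))\,dz'\,dz .
\]
By the mean value property of $q'$, the inner integral is at most $CR^2\Theta_{k,R}$ in modulus. On $\Sigma$ we have $|\psi(z+i\pi)|\le C\psi(\operatorname{Re}z)$, and $\log\psi$ is $C$-Lipschitz on $\R$. This proves \eqref{contour}.

Put $\delta=R^2\Theta_{k,R}/q(k)$. If $\delta$ is below a small constant, then \eqref{contour} shows that each average of a monomial is its Lebesgue version times $1+O(\delta)$. Hence $|\Psi-\Psi^\flat|\le C\delta R^Ce^{-R}$ under \eqref{shell}. Otherwise $q(k)\le CR^2\Theta_{k,R}$, and we bound $\Psi$ by \eqref{decay} and $\Psi^\flat$ by Step 2. Since $\rho([k,k+1))\le Cq(k)$, in both cases
\[
\int_{[k,k+1)}|\Psi-\Psi^\flat|\,d\rho\le CR^Ce^{-cR}\Big(\Theta_{k,R}+\sum_l|q(l)-q(k)|e^{-c|l-k|}\Big).
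\]
The set of $\mathbf y$ in \eqref{shell} has volume at most $(2R)^p$. Moreover,
\[
\sum_k\Theta_{k,R}\le CR\Theta,\qquad \sum_k|q(k+j)-q(k)|\le|j|\,\|q'\|_1\le C|j|\Theta.
\]
Integrating in $\mathbf y$ and summing over $k$ and $R$ gives $\|EW^p-m_p^\flat\|_1\le C\Theta$.

\emph{Step 4: equal distributions.} Constants may now depend on $\mu$. Let $\lambda=\lambda_\mu$ and $\zeta=w_n/w_1\le1$. By Lemma \ref{BVlem} we have $\lambda'\ge c$, so
\[
|w_n'|\le\frac1{(1+cnt(1-t))^2}+\frac{|(1/\lambda')'|}n,\qquad\zeta\le\frac1n+\frac1{1+cnt(1-t)} .
\]
As $1/\lambda'$ has bounded variation, $\int(|w_n'|+\zeta^2)\,dt=O(1/n)$. To obtain $\Theta_n=O(1/n)$ it therefore suffices to show that
\begin{equation}\label{second}
|q_n''(z)|\le C\zeta(t)^2q_n(y_n(t))\qquad\text{for }|z-y_n(t)|\le2 .
\end{equation}

Let $t_n$ be the inverse of $y_n$, extended analytically to $|\operatorname{Im}z|<\pi$. Consider the functions $t_1$, $1-t_1$, $t_1'$ and
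\[
t_1(1-t_1)-t_1'=\frac12\iint(\sigma(z-x)-\sigma(z-x'))^2,
\]
where $x,x'$ are distributed as $\log B_1$, with the value $-\infty$ allowed. By \eqref{h}, each is an integral of products of at most four factors $\sigma(\pm(z-x))$ against a positive measure. So it changes by a factor $1+O(c)$ when $z$ moves a small distance $c$ from a real point.

Thus $t_1$ is univalent near $y_1(t)$ and covers a disc of radius $c'w_1(t)$ about $t$. On that disc $\ell'$ and $\lambda'=\ell'D/w_1$ stay within relative error $1/2$ of their positive values at $t$. Hence so does $y_n'=\ell'+n\lambda'$. It follows that $t_n$ continues analytically to a disc of radius $c'/(2\zeta(t))$ about $y_n(t)$, with $|t_n'|\le2w_n(t)$.

Since $t_n'=(1-\beta)q_n$, Cauchy's estimate gives \eqref{second} if this radius exceeds $4$. Otherwise $\zeta(t)$ is bounded below, and \eqref{second} follows from $|\sigma'''(s+z)|\le C\sigma'(s)$ for real $s$ and $|z|\le2$. So $\Theta_n=O(1/n)$. Theorem \ref{main} now identifies $m_p^\flat$ with the $p$-th moment of $\mathrm{SC}$.

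\emph{Step 5: the lower bound.} Rescaling the factors does not change $W_n$, so let $\mu$ have mean $1$. By Theorem \ref{kargin}, $X_n\le\log(Kn)$. Hence $\bar\eta\le-1$ whenever $(y+y')/2>\log(Kn)+1$. The variable $(y+y')/2=x-\eta$ is distributed as $Y_n$ plus an independent symmetric variable.

Since $S_\mu$ is analytic at $0$ with $S_\mu(0)=1$, we have $\lambda(t)\ge-C(1-t)$ near $1$. Thus $y_n(1-a/n)>\log(Kn)+1$ for a small $a>0$ and all large $n$. This gives $\E\bar\eta^2\ge a/(2n)$, and Lemma \ref{fourth} finishes the proof.
\end{proof}

\section{Examples}

The laws of $\Lambda$ in the first two examples were computed in \cite{Tu}.

\begin{ej}[Projections]
Let $p_k$ be free projections of trace $1-\beta\in(0,1)$. Then $\lambda_\mu(t)=\log(1-\beta/t)$ and $\Lambda^2=1-\beta/U$. On the range of $p_1$,
\[
\log(p_1p_2\cdots p_n\cdots p_2p_1)-2n\log\Lambda-\log\frac{\beta}{1-\beta-\Lambda^2}\ \longrightarrow\ \mathrm{SC}.
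\]
The error in the fourth moment has exact order $1/n$.
\end{ej}

\begin{ej}[Marchenko--Pastur distribution]
For the parameter $c\ge1$ we have $S_\mu(z)=1/(z+c)$ and $\Lambda^2=U+c-1$. Therefore
\[
\log B_n-2n\log\Lambda-\log\frac{\Lambda^2+1-c}{c-\Lambda^2}\ \longrightarrow\ \mathrm{SC}.
\]
The case $c=1$ covers products of free circular elements.
\end{ej}

\begin{ej}[A dominant last factor]
The conditions of Theorem \ref{general} can fail under \eqref{H}, even for bounded invertible factors. We choose the $\mu_n$ inductively. Let $J\ge n$ be a multiple of $4$ that bounds $\sum_{k<n}\lambda_k'$ on $[1/4,3/4]$. Let $\mu_n$ be uniform on $\{a,a^2,\dots,a^J\}$, and put $w=w_{|T_n|^2}$.

As $a\to\infty$, we have $w(j/J)\to0$ and $w((j-\frac12)/J)\to1/(4J)$. Since $|w'|\le1$ and $1/w_n=1/w+\sum_{k<n}\lambda_k'$, a large $a$ gives $w_n\le1/J$ everywhere. On $[1/4,3/4]$ it also gives
\[
w_n(j/J)\le\frac1{12J},\qquad w_n\big((j-\tfrac12)/J\big)\ge\frac1{6J}.
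\]
So \eqref{H} holds but $\int|w_n'|\ge1/12$, and $W_n$ does not converge to $\mathrm{SC}$.
\end{ej}

\section{Fluctuations of Lyapunov exponents}

Let the $T_k$ be as in Theorem \ref{main}, with $\mu(\{0\})=0$. The distribution of $L=\log\Lambda$ is the distribution of the Lyapunov exponents \cite{K2,Tu}, and $U$ is its distribution function evaluated at $L$. The finite-time approximation of $L$ is $L_n=\frac1n\log|T_n\cdots T_1|$.

\begin{cor}
For bounded continuous $f$ and $g\in C[0,1]$,
\[
\tau\big(f(n(L_n-L))\,g(U)\big)\longrightarrow\int_0^1\!\int_\R f\Big(\frac12\log\frac t{1-t}+\frac x2\Big)\,d\,\mathrm{SC}(x)\,g(t)\,dt .
\]
Moreover $n\|L_n-L\|_2\to\pi/\sqrt6$, and $n(L_n-L)$ does not converge in measure.
\end{cor}

\begin{proof}
We have $n(L_n-L)=\frac12(W_n+\ell(U))$, so the first two statements follow from Theorem \ref{main}(3). By the uniform $L^4$ bound, convergence in measure would imply convergence in $L^2$. This is impossible, because $\|W_{2n}-W_n\|_2^2\to\pi^2/3$ by Theorem \ref{main}(2).
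\end{proof}

Thus, at the quantile $t$ of the Lyapunov spectrum, $n(L_n-L)$ is asymptotically semicircular with center $\frac12\log\frac t{1-t}$ and radius $\pi/\sqrt3$, whatever the distribution of the factors.

\end{document}
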